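\documentclass[12pt,a4paper]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{question*}{Question}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\F}{\mathbf{F}_2}

\title{Projections of lattices in products of trees\\ and polynomials over $\mathbf{F}_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Gamma$ act simply transitively on the vertices of a product of two regular trees. Radu showed how to compute the closure of the projection of $\Gamma$ to a factor of even degree $d \geq 6$ on which the local action contains $\Alt(d)$. We give a short proof of his theorem, which also covers odd $d$ and gives a polynomial running time. The closure is determined by one polynomial over $\F$, found by solving a linear system, and by two sign tests. The proof does not use the classification of locally alternating groups. Instead, the vertex-transitive case of that classification is obtained along the way.
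\end{abstract}

\tableofcontents

\section{Introduction}

Let $T_1$ and $T_2$ be regular trees of degrees $d_1, d_2 \geq 3$. This note concerns a problem raised in~\cite{BMZ}.

\begin{question*}[Burger--Mozes--Zimmer]
In which closed subgroups of $\Aut(T_1)$ can a cocompact lattice of $\Aut(T_1) \times \Aut(T_2)$ have a dense projection?
\end{question*}

Following Radu~\cite{Radu}, we call $\Gamma \leq \Aut(T_1) \times \Aut(T_2)$ a \textbf{$(d_1,d_2)$-group} if it is simply transitive on the vertices of $T_1 \times T_2$. Such a group is given by a table of $d_1d_2$ square relations (see \S\ref{subsection:action}), and this table is the input of the algorithms below. The group $\Gamma$ is \textbf{irreducible} if it is not commensurable to a product of two tree lattices. By \cite[Proposition~1.2]{BM2}, this happens exactly when its projection to $\Aut(T_1)$ is non-discrete.

Call a group of automorphisms of the $d$-regular tree $T$ \textbf{locally alternating} if each vertex stabilizer induces $\Alt(d)$ or $\Sym(d)$ on the neighbors of that vertex. For $d \geq 6$, the closed, non-discrete, vertex-transitive groups of this kind were classified in~\cite{RaduClass}. Apart from $\Aut(T)$ they come in families of four. We index these families by the non-zero polynomials $p \in \F[t]$ and write their members as $G(p)$, $G(p)^*$, $G'(p)^*$ and $G(p)^{**}$ (Definition~\ref{definition:groups}). Our purpose is to give a simple proof of the following result.

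\begin{maintheorem}\label{main:algorithms}
Let $\Gamma$ be a $(d_1,d_2)$-group with $d_1 \geq 6$, and assume that the closure $H$ of its projection to $\Aut(T_1)$ is locally alternating. The following can be done in time polynomial in $d_1 + d_2$.
\begin{enumerate}[(i)]
\item Decide whether $\Gamma$ is irreducible.
\item If it is, compute the isomorphism class of $H$. More precisely, find a non-zero $p \in \F[t]$ of degree at most $d_2$, and a group among $G(p)$, $G(p)^*$, $G'(p)^*$, $G(p)^{**}$ that is conjugate to $H$. Two lattices give the same output if and only if their groups $H$ are topologically isomorphic.
\end{enumerate}
\end{maintheorem}

With the extra hypothesis in (ii) that $d_1$ is even, this is Theorem~1 of~\cite{Radu}, where the odd case is left aside. (The computer enumerations and the virtually simple lattices of that paper are not our subject.) The original proof has three layers: a discreteness criterion of Burger and Mozes \cite[Propositions~3.3.1 and~3.3.2]{BM1}, the classification of~\cite{RaduClass}, and a recognition procedure \cite[\S\S4.3--4.5]{Radu}. That procedure counts non-repeating paths in a labelled graph, inverts a map on finite sets of integers, and then solves two systems of sign equations.

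We use none of the three. The idea is to read $p$ off the stabilizer of two vertices at distance~$2$, rather than off the stabilizer of one vertex. Let $\Delta$ be the adjacency operator modulo~$2$, and let $c_g(v)$ be the parity of the local permutation of $g$ at $v$. We call $q \in \F[t]$ a \emph{relation} of $H$ if $q(\Delta)c_g$ takes equal values at any two vertices at distance~$2$ that are fixed by $g \in H$. This condition is linear in $q$, and it treats all four families and both parities of $d$ alike. Theorem~\ref{main:algorithms} thus reduces to linear algebra and to the next statement.

\begin{maintheorem}\label{main:structure}
Let $d \geq 6$ and let $H \leq \Aut(T)$ be closed, non-discrete, vertex-transitive and locally alternating. If $H$ has no non-zero relation, then $H = \Aut(T)$. Otherwise $H$ is conjugate to $G(p)$, $G(p)^*$, $G'(p)^*$ or $G(p)^{**}$, where $p$ is its non-zero relation of least degree.
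\end{maintheorem}

We prove this from scratch in \S\ref{section:structure}. A reader who accepts the results of \cite{BM1} and \cite{RaduClass}, as is done in~\cite{Radu}, may replace \S\S\ref{subsection:halftrees}--\ref{subsection:polynomial} by the few lines of Remark~\ref{remark:shortcut}. Besides \cite[Proposition~1.2]{BM2}, we only quote Schreier's lemma and the fact that pointwise stabilizers in a permutation group given by generators can be computed in polynomial time~\cite{FHL}.

Several ingredients come from earlier work. The four families, the use of sums of signs over spheres, and the test on an edge inversion that separates $G(p)^*$ from $G'(p)^*$ are due to Radu, and our matrix $M$ is the adjacency matrix of his labelled graph. Powers of such a matrix were used by Steinberg~\cite{Steinberg} to compute abelian images of automata. Writing sphere sums as polynomials in $\Delta$ is classical, and Lemma~\ref{lemma:upper} starts with the usual proof of Shapiro's lemma. The content of Proposition~\ref{proposition:halftrees} is known: the discreteness criterion is that of Burger and Mozes, while the assertion on half-trees follows from~\cite{RaduClass} and was greatly generalized by Reid~\cite{Reid}. We deduce both from one standard commutator trick.

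\section{The groups attached to a polynomial}\label{section:groups}

Let $T$ be the $d$-regular tree, $d \geq 6$, with vertex set $V$. We write $S(v,r)$ and $B(v,r)$ for spheres and balls, $N(v) = S(v,1)$, and $G(x,y,\ldots)$ for the subgroup of $G$ fixing each of $x,y,\ldots$. The two classes of the bipartition of $V$ are the \textbf{types}, and $\Aut(T)^+$ is the type-preserving subgroup. All functions take values in $\F$.

For a function $f$ on $V$, put $\Delta f(v) = \sum_{w \in N(v)} f(w)$, and abbreviate $q(\Delta)f$ to $qf$ for $q \in \F[t]$. These operators commute with $\Aut(T)$. The number of walks of length $n$ between two vertices depends only on their distance; it is $1$ at distance $n$ and $0$ beyond. So if $\deg q = n$, then
\begin{equation}\label{eq:spheres}
qf(v) = \sum_{r \in X} \ \sum_{w \in S(v,r)} f(w) \qquad \text{with } \max X = n,
\end{equation}
and $q \mapsto X$ is a bijection from non-zero polynomials to non-empty finite subsets of $\mathbf{Z}_{\geq 0}$. Every $q \neq 0$ acts \emph{surjectively} on functions. Indeed, choose a root and treat the equations $qf(v) = u(v)$ by increasing depth of $v$, each time adjusting $f$ at one descendant of $v$ at distance $n$.

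Fix a \textbf{labelling} of $T$, that is, a bijection $i_v$ from $N(v)$ to a fixed $d$-element set for each $v \in V$. For $g \in \Aut(T)$, let $c_g(v) \in \F$ be the parity of $i_{gv} \circ g \circ i_v^{-1}$. Then $c_{gh} = c_g \circ h + c_h$, so for every $q$ we have
\begin{align}
qc_{gh} &= qc_g \circ h + qc_h, \label{eq:cocycle}\\
qc_{hgh^{-1}} \circ h &= qc_g + u \circ g + u, \qquad \text{where } u = qc_h. \label{eq:conjugation}
\end{align}
In particular $g \mapsto qc_g(v)$ is a continuous homomorphism on the stabilizer of $v$, and
\begin{equation}\label{eq:invariance}
qc_{hgh^{-1}}(hv) = qc_g(v) \qquad \text{if } gv = v.
\end{equation}
Building $h$ outwards from a vertex, we can prescribe the function $c_h$ freely. Hence, for $q \neq 0$, \emph{every function $u$ occurs in}~\eqref{eq:conjugation}.

\begin{definition}\label{definition:groups}
Let $W$ be the group of the four functions on $V$ that are constant on each type. For $0 \neq p \in \F[t]$, set
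\begin{align*}
G(p) &= \{g \in \Aut(T) \mid pc_g = 0\},\\
G(p)^* &= \{g \in \Aut(T) \mid pc_g \text{ is constant}\},\\
G(p)^{**} &= \{g \in \Aut(T) \mid pc_g \in W\},\\
G'(p)^* &= \{g \in G(p)^{**} \mid pc_g \text{ is constant} \iff g \in \Aut(T)^+\},
\end{align*}
and $G^+(p) = G(p) \cap \Aut(T)^+$.
\end{definition}

These are closed subgroups by~\eqref{eq:cocycle}. A change of labelling replaces $c_g$ by $c_g + f \circ g + f$ for some function $f$, so by~\eqref{eq:conjugation} it only conjugates them. With $X$ as in~\eqref{eq:spheres}, the four displayed groups are those denoted in \cite{Radu} by $G_{(i)}(X,X)$, $G_{(i)}(X,X)^*$, $G_{(i)}(X^*,X^*)$ and $G'_{(i)}(X,X)^*$.

\begin{definition}
A polynomial $q$ is a \textbf{relation} of $H \leq \Aut(T)$ if $qc_g(y) = qc_g(y')$ for all $y,y'$ at distance $2$ and all $g \in H(y,y')$.
\end{definition}

The relations form a vector space, which depends only on the conjugacy class of $H$. If it is non-zero, it has a unique non-zero element of least degree.

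\section{Structure of locally alternating groups}\label{section:structure}

Throughout this section, $H \leq \Aut(T)$ is closed, vertex-transitive and locally alternating.

\subsection{Discreteness and half-trees}\label{subsection:halftrees}

For a finite subtree $S$, let $K_S$ be the subgroup of $H$ fixing all vertices within distance $1$ of $S$. For adjacent vertices $x,z$, let $T_{x,z}$ be the half-tree of vertices closer to $x$ than to $z$, and let $R_{x,z}$ be the subgroup of $H$ fixing every vertex outside $T_{x,z}$.

\begin{proposition}\label{proposition:halftrees}
Let $y,y'$ be distinct neighbors of a vertex $v$. If $K_{\{v,y'\}}$ acts trivially on $N(y)$, then $H$ is discrete. Otherwise every $R_{x,z}$ induces at least $\Alt(d-1)$ on $N(x) \setminus \{z\}$, and in particular $H$ is non-discrete.
\end{proposition}

\begin{proof}
Consider a finite subtree $S$ and a vertex $x \notin S$ adjacent to some $z \in S$. Call $(S,x)$ \emph{active} if $K_S$ acts non-trivially on $N(x)$. Let $(A_m)$ be the statement that $(S,x)$ is active whenever $S$ is a path of $m$ vertices with endpoint $z$. We make three observations.

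\smallskip
(a) \emph{If $(S,x)$ is active, then $K_S$ induces at least $\Alt(d-1)$ on $N(x) \setminus \{z\}$.} Growing $S$ from $z$ one vertex at a time shows that $K_S$ is subnormal in $H(x,z)$. As $d-1 \geq 5$, a non-trivial subnormal subgroup of $\Alt(d-1)$ or $\Sym(d-1)$ contains $\Alt(d-1)$.

\smallskip
(b) \emph{If $(A_m)$ holds, then $(S,x)$ is active whenever $S \subseteq B(x,m)$.} This is clear if $S$ is a path with endpoint $z$. Otherwise $S$ has two leaves $w,w'$ other than $z$. The groups $K_{S \setminus w}$ and $K_{S \setminus w'}$ normalize each other, so their commutator lies in their intersection $K_S$. By induction on $|S|$ and (a), both induce at least $\Alt(d-1)$. This group is perfect, so $K_S$ does too.

\smallskip
(c) \emph{If $H$ is transitive on oriented paths of $m+2$ vertices and $(A_{m+1})$ fails, then $K_P = 1$ for every path $P$ of $m+1$ vertices.} For every path $(x_0,\ldots,x_{m+1})$ we then have $K_{\{x_1,\ldots,x_{m+1}\}} \leq K_{\{x_0,\ldots,x_m\}}$, and equality follows by reversing the path. So $K_P$ does not change when $P$ slides along the tree, and $P$ can be slid over any vertex.

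\smallskip
Since $H$ is transitive on oriented paths of $3$ vertices, (c) with $m=1$ proves the first assertion, and in the remaining case $(A_2)$ holds. Assume $(A_m)$ for some $m \geq 2$. By (a), the fixator of a path of at most $m+1$ vertices is transitive on its one-step extensions at either end. So $H$ is transitive on oriented paths of $m+2$ vertices. Now apply (b) to a path $S$ of $2m-1$ vertices with \emph{midpoint} $z$. We get $K_S \neq 1$, and since $2m-1 \geq m+1$, (c) gives $(A_{m+1})$.

Thus all pairs $(S,x)$ are active. Letting $S$ exhaust $T_{z,x}$, we conclude by (a) and the compactness of the groups $K_S$.
\end{proof}

For the rest of \S\ref{section:structure} we assume that $H$ is non-discrete, and we let $R \leq H$ be the closed subgroup generated by all the $R_{x,z}$. As $\Alt(d)$ is generated by its point stabilizers, $R$ is locally alternating. It is therefore transitive on edges and on the vertices of each type.

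\subsection{Recognizing the polynomial}\label{subsection:polynomial}

We show that a relation bounds $H$ from above, while the absence of relations of small degree bounds it from below.

\begin{lemma}\label{lemma:upper}
If $p \neq 0$ is a relation of $H$, then some conjugate of $H$ lies in $G(p)^{**}$.
\end{lemma}

\begin{proof}
The group $H$ is transitive on ordered pairs $\pi = (y,y')$ of vertices at distance~$2$. Put $\psi_g(\pi) = pc_g(y) + pc_g(y')$ and fix a pair $\pi_0$. By~\eqref{eq:cocycle} and because $p$ is a relation, the formula $\omega(g\pi_0) = \psi_g(\pi_0)$ defines a function $\omega$ on pairs, and $\psi_g = \omega \circ g + \omega$ for all $g \in H$.

It follows that, for distinct neighbors $y,y',y''$ of a vertex, the sums
$$\omega(y,y') + \omega(y',y'') + \omega(y'',y) \qquad \text{and} \qquad \omega(y,y') + \omega(y',y)$$
are $H$-invariant, hence constant. Adding $1$ to $\omega$ if necessary makes the first one zero. Adding the first sums of a triple and of its reverse then shows that the second one is zero. So on each $N(x)$ we have $\omega(y,y') = u(y) + u(y')$ for a function $u$, unique up to a constant. As $T$ is a tree, the constants can be chosen outwards from a root so as to give a single function $u$ on $V$. Then $pc_g + u \circ g + u \in W$ for all $g \in H$, and~\eqref{eq:conjugation} concludes.
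\end{proof}

Call an integer $j \geq 0$ \textbf{free} if $\Delta^j c_g$ is non-constant on $N(x)$ for some $g \in H$ fixing $B(x,j+1)$. By~\eqref{eq:invariance} this does not depend on $x$.

Given a root $v$ and $j \leq k$, the descendants in $S(v,k)$ of a vertex $y \in S(v,k-j)$ form the \textbf{$j$-block} of $y$. If $g$ fixes $B(v,k)$, then $c_g$ vanishes on $B(v,k-1)$, so~\eqref{eq:spheres} gives
\begin{equation}\label{eq:blocks}
qc_g(y) = \text{the sum of $c_g$ over the $j$-block of $y$}, \qquad \text{for all $q$ of degree $j$}.
\end{equation}

\begin{lemma}\label{lemma:lower}
Suppose that $0,\ldots,m-1$ are free, and let $g \in \Aut(T)$ fix $B(v,k)$. If $k \geq m$, assume that $c_g$ has sum zero on every $m$-block of $S(v,k)$. Then $g$ agrees on $B(v,k+1)$ with an element of $R$.
\end{lemma}

\begin{proof}
We first move the witnesses of freeness into half-trees.

\begin{claim*}
For $j < m$ and distinct $y,y',z \in N(x)$, there is $h \in R_{x,z}$ fixing $B(x,j+1)$ such that the restriction of $\Delta^j c_h$ to $N(x)$ is the indicator function of $\{y,y'\}$.
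\end{claim*}

Take $g_0 \in H$ fixing $B(x,j+1)$ such that $u = \Delta^j c_{g_0}$ is non-constant on $N(x)$. Some $3$-cycle of $N(x)$ does not preserve $u$. By Proposition~\ref{proposition:halftrees} it is induced by some $\tau \in R_{x,z_0}$, where $z_0 \in N(x)$ is outside its support. The commutator $h = g_0^{-1}\tau^{-1}g_0\tau$ lies in $R_{x,z_0}$ and fixes $B(x,j+1)$. By~\eqref{eq:invariance}, $\Delta^j c_h = u + u \circ \tau$ on $N(x)$. This function is non-zero, has sum zero and vanishes outside the $3$-cycle, so its support has two points. As $H(x)$ is $3$-transitive on $N(x)$, a conjugate of $h$ proves the claim.

Let $L$ be the space of restrictions to $S(v,k)$ of the functions $c_h$, for $h \in R$ fixing $B(v,k)$. By Proposition~\ref{proposition:halftrees}, such elements realize any choice of even permutations of the children of the vertices of $S(v,k)$. It therefore suffices to show that the restriction of $c_g$ lies in $L$.

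We show by induction on $j \leq \min(k,m)$ that $L$ contains every function with sum zero on all $j$-blocks. For $j = 0$ there is nothing to prove. To pass from $j$ to $j+1$, let $y,y'$ be children of $x \in S(v,k-j-1)$, and let $z$ be the parent of $x$ (or any third neighbor if $x = v$). The element $h$ of the claim fixes $B(v,k)$, and by~\eqref{eq:blocks} the function $c_h$ has sum $1$ on exactly two $j$-blocks, those of $y$ and $y'$. By adding such functions, we turn any function with sum zero on all $(j+1)$-blocks into one with sum zero on all $j$-blocks. This completes the induction and settles the case $k \geq m$.

If $k < m$, we have found that $L$ contains all functions of total sum $0$. The claim with $j = k$ and $y = v$ provides one of total sum $1$, so $L$ contains all functions.
\end{proof}

\begin{lemma}\label{lemma:relation}
If $m$ is the least integer that is not free, then $H$ has a non-zero relation of degree at most $m$.
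\end{lemma}

\begin{proof}
Fix a vertex $x$ and let $\Omega = \Aut(B(x,m+1))$. By Lemma~\ref{lemma:lower} for $k = 0,\ldots,m$, the image of $H(x)$ in $\Omega$ has index at most $2$. Let $\mathcal{P}$ be the space of polynomials of degree at most $m$, which has dimension $m+1$. An iterated wreath product of $\ell$ symmetric groups is generated by $\ell$ conjugacy classes, one class of transpositions for each level. So its homomorphisms to $\F$ form a space of dimension at most $\ell$.

\emph{Suppose that the index is $2$.} Sending $q$ to $g \mapsto qc_g(x)$ gives a linear map $\mathcal{P} \to \Hom(\Omega,\F)$. It is injective by~\eqref{eq:blocks}, hence bijective, since $\Omega$ has $m+1$ levels. So for some non-zero $q \in \mathcal{P}$ we have $qc_g(x) = 0$ for all $g \in H(x)$. By~\eqref{eq:invariance} the same holds at every vertex, and $q$ is a relation.

\emph{Suppose that the index is $1$.} For $q \in \mathcal{P}$ and distinct $y,y' \in N(x)$, consider the homomorphism $\psi_{y,y'}(g) = qc_g(y) + qc_g(y')$ on $H(y,y')$. If $g$ fixes $B(x,m+1)$, then $\Delta^j c_g$ is zero on $N(x)$ for $j < m$, and it is constant there for $j = m$ because $m$ is not free. Hence $\psi_{y,y'}$ descends to $\Omega(y,y')$. By~\eqref{eq:invariance},
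\begin{equation}\label{eq:equivariance}
\psi_{\sigma y,\sigma y'}(\sigma g \sigma^{-1}) = \psi_{y,y'}(g) \qquad \text{for all } \sigma \in \Omega.
\end{equation}
The subgroup $\Omega_y \leq \Omega$ supported in the branch $T_{y,x}$ has only $m$ levels. So we can choose $q \neq 0$ such that $\psi_{y,y'}$ vanishes on $\Omega_y$. By~\eqref{eq:equivariance} it then vanishes on $\Omega_{y'}$ as well.

The group $\Omega(y,y')$ is generated by $\Omega_y$, $\Omega_{y'}$ and the elements $g$ supported in two of the other $d-2$ branches. Such a $g$ fixes some $z \in N(x) \setminus \{y,y'\}$, and it commutes with an element $\sigma$ that exchanges the branches of $y$ and $y'$ and fixes the rest. So~\eqref{eq:equivariance} gives $\psi_{y,y'}(g) = \psi_{y,z}(g) + \psi_{y',z}(g) = 0$. Thus $\psi_{y,y'} = 0$. Since $H$ is transitive on pairs at distance $2$, $q$ is a relation.
\end{proof}

\begin{proposition}\label{proposition:sandwich}
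If $H$ has no non-zero relation, then $H = \Aut(T)$. If $p$ is its non-zero relation of least degree, then $G^+(p) \leq H \leq G(p)^{**}$ after conjugating $H$.
\end{proposition}

\begin{proof}
In the first case all integers are free by Lemma~\ref{lemma:relation}. By Lemma~\ref{lemma:lower}, the closed group $R$ then contains the full stabilizer of a vertex, so $H = \Aut(T)$.

In the second case all integers below $n = \deg p$ are free, and by Lemma~\ref{lemma:upper} we may assume that $H \leq G(p)^{**}$. For $g \in R_{x,z}$, the function $pc_g \in W$ vanishes far from $T_{x,z}$, so it is zero. Hence $R \leq G^+(p)$. Conversely, let $g \in G^+(p)$. After multiplication by an element of $R$, it fixes a vertex $v$. Suppose that it fixes $B(v,k)$. If $k \geq n$, then $c_g$ has sum zero on all $n$-blocks, by~\eqref{eq:blocks} and since $pc_g = 0$. So Lemma~\ref{lemma:lower} applies with $m = n$, and a further multiplication by an element of $R$ gives an element of $G^+(p)$ fixing $B(v,k+1)$. As $R$ is closed, $G^+(p) = R \leq H$.
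\end{proof}

\begin{remark}\label{remark:shortcut}
Given the classification of~\cite{RaduClass}, Proposition~\ref{proposition:sandwich} only requires checking that $G^+(p)$ has no non-zero relation $q$ of degree $j < \deg p$. Start with the indicator function of two vertices of $S(x,j+1)$ in different branches. Correct it outside $B(x,j+1)$, as in \S\ref{section:groups}, to a function $f$ with $pf = 0$. An automorphism $g$ fixing $B(x,j+1)$ with $c_g = f$ lies in $G^+(p)$, and $qc_g$ is non-constant on $N(x)$ by~\eqref{eq:blocks}.
\end{remark}

\subsection{Separating the four groups}

\begin{proposition}\label{proposition:four}
Let $p$ be the non-zero relation of $H$ of least degree. Let $v,w$ be adjacent vertices, let $\iota \in H$ exchange them, and put
$$E = \{(pc_g(v), pc_g(w)) \mid g \in H(v,w)\} \leq \F^2, \qquad \delta = pc_\iota(v) + pc_\iota(w).$$
Then $H$ is conjugate to
$$\begin{cases}
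G(p) & \text{if } |E| = 1,\\
G(p)^* & \text{if } |E| = 2 \text{ and } \delta = 0,\\
G'(p)^* & \text{if } |E| = 2 \text{ and } \delta = 1,\\
G(p)^{**} & \text{if } |E| = 4,
\end{cases}$$
and the case that occurs depends only on the conjugacy class of $H$.
\end{proposition}

\begin{proof}
Identify $W$ with $\F^2$ by evaluation at $v$ and $w$. Conjugation by $\iota$ shows that $E$ is invariant under exchanging the coordinates, so $E$ is $0$, the constants, or $W$. In the first two cases $\delta$ does not depend on the choice of $\iota$. By~\eqref{eq:conjugation}, neither $E$ nor $\delta$ changes when $H,v,w,\iota$ are transported by an automorphism of $T$. This gives the last assertion, and lets us assume that $G^+(p) \leq H \leq G(p)^{**}$.

On $G(p)^{**} \cap \Aut(T)^+$, the map $g \mapsto pc_g$ is a homomorphism to $W$. Its kernel $G^+(p)$ is edge-transitive, so the image of $H^+ = H \cap \Aut(T)^+$ is $E$. Using~\eqref{eq:cocycle}, we find that $H$ is the union of
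$$H^+ = \{g \in \Aut(T)^+ \mid pc_g \in E\} \quad \text{and} \quad \iota H^+ = \{g \notin \Aut(T)^+ \mid pc_g \in pc_\iota + E\}.$$
For $E \neq 0$ this is the announced group. If $E = 0$, then $pc_\iota \circ \iota + pc_\iota = pc_{\iota^2} = 0$, so $pc_\iota$ is constant. If this constant is $0$, then $H = G(p)$. If it is $1$, then $H = \{g \mid pc_g = u \circ g + u\}$, where $u$ is the indicator function of one type. This group is conjugate to $G(p)$ by~\eqref{eq:conjugation}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:structure}]
Combine Propositions~\ref{proposition:sandwich} and~\ref{proposition:four}.
\end{proof}

\section{Projections of \texorpdfstring{$(d_1,d_2)$}{(d1,d2)}-groups}

\subsection{Action of \texorpdfstring{$\Gamma$ on $T_1$}{Gamma on T1}}\label{subsection:action}

Let $\Gamma$ be a $(d_1,d_2)$-group and let $(v,v')$ be a vertex of $T_1 \times T_2$. The group $\Gamma(v')$ is simply transitive on the vertices of $T_1$, and is generated by the set $A$ of its $d_1$ elements that send $v$ to a neighbor. Likewise $\Lambda = \Gamma(v)$ is generated by the set $B$ of its $d_2$ elements that send $v'$ to a neighbor. Every product $ba$ with $b \in B$ and $a \in A$ can be written uniquely as $a'b'$ with $a' \in A$ and $b' \in B$. These $d_1d_2$ equalities, together with the inversion maps of $A$ and $B$, are our input.

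If $g$ is a word in $B$, moving $a$ through it letter by letter gives
$$ga = g(a)\, g|_a,$$
where $g(a) \in A$ and $g|_a$ is a word in $B$ of the same length as $g$. We let $[g] \in \F^B$ count the occurrences of each letter in $g$. Define $s \in \F^B$ and a $B \times B$ matrix $M$ over $\F$ by
$$s_b = \text{the parity of } a \mapsto b(a), \qquad M_{b,b'} = \#\{a \in A \mid b|_a = b'\} \bmod 2.$$
We label $T = T_1$ as the Cayley graph of $\Gamma(v')$, so that $i_{\gamma v}(\gamma a v) = a$ for $\gamma \in \Gamma(v')$ and $a \in A$. Then $c_a = 0$ for all $a \in A$.

\begin{lemma}\label{lemma:matrix}
For every $q \in \F[t]$, every word $g$ in $B$ and every $a \in A$, we have
$$qc_g(v) = [g] \cdot q(M)s \qquad \text{and} \qquad qc_g(av) = [g|_a] \cdot q(M)s.$$
\end{lemma}

\begin{proof}
Applying~\eqref{eq:cocycle} to $ga = g(a)\,g|_a$ gives $qc_g(av) = qc_{g|_a}(v)$. Summing over $a$, we see that replacing $q$ by $tq$ multiplies the vector $(qc_b(v))_{b \in B}$ by $M$. This vector is $s$ for $q = 1$, so it is $q(M)s$ in general. Both formulas follow, since $g \mapsto qc_g(v)$ is a homomorphism on $\Lambda$.
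\end{proof}

\subsection{The algorithms}

\begin{proof}[Proof of Theorem~\ref{main:algorithms}]
Fix distinct $a,a' \in A$. Vertex stabilizers are open, so the projections of $\Lambda$, $\Lambda(av)$ and $\Lambda(av,a'v)$ are dense in $H(v)$, $H(v,av)$ and $H(av,a'v)$.

(i) The input gives the permutations induced by $B$ on the $d_1^2+1$ vertices of the ball $B(v,2)$, and these generate the image of $H(v)$. In this permutation group, compute the pointwise stabilizer of $N(v) \cup N(a'v)$. By Proposition~\ref{proposition:halftrees}, $\Gamma$ is irreducible if and only if this stabilizer moves a point of $N(av)$.

(ii) The subgroups $\Lambda(av)$ and $\Lambda(av,a'v)$ have index less than $d_1^2$ in $\Lambda$. For each of them, Schreier's lemma produces at most $d_1^2d_2$ generators, as words of length at most $2d_1^2$. By Lemma~\ref{lemma:matrix}, the invariants of Proposition~\ref{proposition:four} are then obtained as follows.
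\begin{enumerate}[(1)]
\item A polynomial $q$ is a relation of $H$ if and only if
$$\big([g|_a] + [g|_{a'}]\big) \cdot q(M)s = 0 \qquad \text{for each generator $g$ of } \Lambda(av,a'v).$$
This is a linear system in the coefficients of $q$. The characteristic polynomial of $M$ is a solution of degree $d_2$. Gaussian elimination therefore finds the non-zero solution $p$ of least degree. Put $\theta = p(M)s$.
\item With $w = av$, the group $E$ is spanned by the pairs $([g] \cdot \theta, [g|_a] \cdot \theta)$, where $g$ runs over the generators of $\Lambda(av)$.
\item Choose a word $g$ in $B$, of length less than $d_1$, with $g(a) = a^{-1}$. Then $\iota = ag$ exchanges $v$ and $av$, and $c_\iota = c_g$. So $\delta = ([g] + [g|_a]) \cdot \theta$.
\end{enumerate}
All of this takes polynomial time. Proposition~\ref{proposition:four} now names a group conjugate to $H$, and the name depends only on the conjugacy class of $H$.

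It remains to see that isomorphic closures are conjugate, a known fact~\cite{RaduClass} with a short proof. The maximal compact subgroups of $H$ correspond bijectively to the vertices and the unoriented edges that they stabilize. Two of them satisfy $[K : K \cap K'] = 2$ exactly when $K$ corresponds to an edge and $K'$ to one of its endpoints. So the topological group $H$ determines the tree together with the action.
\end{proof}

\subsection{Illustration in odd degree}

In \cite[\S5.3]{Radu}, Radu constructs virtually simple $(2n,2n+1)$-groups $\Gamma_{2n,2n+1}$ with symmetric local actions, and for $n \geq 3$ he computes the closure of the projection to the tree of degree $2n$. We compute the closure $H$ of the other projection, so the roles of $A$ and $B$ are now exchanged. The generators are involutions $A_1,\ldots,A_{2n}$ and $B_1,\ldots,B_{2n+1}$. The defining squares give the following table, in which $3 \leq k \leq n$.
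$$\begin{array}{l|l|l}
g & \text{permutation of the } B_j & \text{values of } g|_{B_j} \text{ other than } g\\
\hline
A_1 & \prod_k (B_{2k}\ B_{2k+1}) & A_2 \text{ at } B_3;\ A_4 \text{ at } B_5;\ A_{2k} \text{ at } B_{2k}, B_{2k+1}\\
A_2 & (B_4\ B_5) & A_1 \text{ at } B_3;\ A_3 \text{ at } B_2,B_4,B_5;\ A_{2k-1} \text{ at } B_{2k+1}\\
A_3 & (B_1\ B_3)(B_4\ B_5) & A_2 \text{ at } B_2,B_4,B_5\\
A_4 & (B_1\ B_2)(B_3\ B_4) & A_1 \text{ at } B_5\\
A_{2k-1} & (B_1\ B_{2k}) & A_2 \text{ at } B_{2k+1}\\
A_{2k} & (B_{2k}\ B_{2k+1}) & A_1 \text{ at } B_{2k}, B_{2k+1}
\end{array}$$
The entries of $\theta = q(M)s$ do not depend on $k$, so we record one entry $\theta_1,\ldots,\theta_6$ for each row. Then $s = (n,1,0,0,1,1)$, and $D = M+1$ acts by
$$D\theta = (\theta_2+\theta_4,\ \theta_1+\theta_3+n(\theta_2+\theta_5),\ \theta_2+\theta_3,\ \theta_1+\theta_4,\ \theta_2+\theta_5,\ 0).$$

If $q$ is a relation, the letters fixed by $A_1$ and by $A_2$ force $\theta_1 = \cdots = \theta_5$. Conversely, if these equalities hold, then $\theta$ extends to a homomorphism $\Gamma_{2n,2n+1} \to \F$, equal to $\theta_1+\theta_6$ on the $B_{2k+1}$ with $k \geq 3$ and to $0$ on the other $B_j$. Hence $[g|_{B_j}] \cdot \theta = [g] \cdot \theta$ whenever $g(B_j) = B_j$. So $q$ is a relation, and for $q = p$ we also get $|E| \leq 2$. The vectors $D^js$ are as follows.
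$$\begin{array}{l|ccccc}
 & s & Ds & D^2s & D^3s & D^4s\\
\hline
n \text{ even} & 010011 & 101000 & 001100 & 111100 & 000010\\
n \text{ odd} & 110011 & 111100 & 010010 & 101000 & 001100
\end{array}$$
The non-trivial combination of least degree whose first five entries agree is $D^3s + D^4s = 111110$ for even $n$, and $s + D^4s = 111111$ for odd $n$. In both cases $\theta_1 = 1$, so $|E| = 2$, and $\iota = B_1$ gives $\delta = 0$. Therefore $H$ is conjugate to $G(t(t+1)^3)^*$ if $n$ is even and to $G(t^4)^*$ if $n$ is odd. In the notation of~\cite{Radu}, these are the groups $G_{(i)}(X,X)^*$ with $X = \{3,4\}$ and $X = \{0,2,4\}$ respectively.

\begin{thebibliography}{BM00b}

\bibitem[BM00a]{BM1}
M.~Burger and S.~Mozes, \emph{Groups acting on trees: from local to global structure}, Publ. Math. IH\'ES \textbf{92} (2000), 113--150.

\bibitem[BM00b]{BM2}
M.~Burger and S.~Mozes, \emph{Lattices in product of trees}, Publ. Math. IH\'ES \textbf{92} (2000), 151--194.

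\bibitem[BMZ09]{BMZ}
M.~Burger, S.~Mozes and R.~J.~Zimmer, \emph{Linear representations and arithmeticity of lattices in products of trees}, Essays in geometric group theory, Ramanujan Math. Soc. Lect. Notes Ser. \textbf{9}, 2009.

\bibitem[FHL80]{FHL}
M.~Furst, J.~Hopcroft and E.~Luks, \emph{Polynomial-time algorithms for permutation groups}, 21st Annual Symposium on Foundations of Computer Science, IEEE, 1980, 36--41.

\bibitem[Rad17]{RaduClass}
N.~Radu, \emph{A classification theorem for boundary $2$-transitive automorphism groups of trees}, Invent. Math. \textbf{209} (2017), 1--60.

\bibitem[Rad20]{Radu}
N.~Radu, \emph{New simple lattices in products of trees and their projections}, with an appendix by P.-E.~Caprace, Canad. J. Math. \textbf{72} (2020), 1624--1690. Numbering refers to the arXiv version of December 2017.

\bibitem[Rei23]{Reid}
C.~D.~Reid, \emph{Rigid stabilizers and local prosolubility for boundary-transitive actions on trees}, arXiv:2301.09078.

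\bibitem[Ste06]{Steinberg}
B.~Steinberg, \emph{Testing spherical transitivity in iterated wreath products of cyclic groups}, arXiv:math/0607563.

\end{thebibliography}

\end{document}
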